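\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\lT}{\underline{T}}
\newcommand{\EW}{\underline{\mathbb{E}}^{\mathrm{W}}_{\Q,\M}}
\newcommand{\EM}{\underline{\mathbb{E}}^{\mathrm{WM}}_{\Q,\M}}
\newcommand{\PW}{\mathbb{P}^{\mathrm{W}}_{\Q,\M}}
\newcommand{\PM}{\mathbb{P}^{\mathrm{WM}}_{\Q,\M}}
\newcommand{\bL}{\mathbf{L}}
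\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}

\title{When Backward Recursion Is Exact for\\ Imprecise Continuous-Time Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An imprecise continuous-time Markov chain is the set of all stochastic processes whose transition rates stay in a given bounded set $\Q$ of rate matrices. Krak, De Bock and Siebes showed that its lower expectations can be computed by backward recursion if $\Q$ is convex and has separately specified rows. They conjectured that convexity is superfluous, and they asked whether the imprecise Markov property survives without separately specified rows.

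We prove that the imprecise Markov property holds for every bounded $\Q$, and that the conjecture is false. We then establish the recursion under a weaker hypothesis, and prove that this hypothesis is \emph{necessary and sufficient} whenever $\Q$ is closed, or is convex, or has a strongly connected transition graph. In the last case it says that $\Q$ contains the relative interior of its smallest closed convex superset with separately specified rows. Deleting one matrix from that relative interior is therefore enough to make the recursion inexact.
\end{abstract}

\noindent\emph{Keywords:} Continuous-Time Markov Chain; Imprecise Probability; Iterated Lower Expectation; Lower Transition Operator; Convexity

\section{Introduction}

When the transition rates of a finite-state system are only known to lie in a set $\Q$, it is natural to consider every process that respects this constraint, Markovian or not, and to report the infimum of the resulting expectations. The central result of Krak, De Bock and Siebes~\cite[Corollaries~8.3 and~9.2, Proposition~9.5]{KDS} makes this infimum computable. For a function of finitely many time points, it is found by eliminating these time points one at a time, starting with the last, using a non-linear semigroup $L_t^s$.

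This result assumes that $\Q$ is convex and has separately specified rows. The semigroup does not change when $\Q$ is replaced by its convex hull, and Reference~\cite[Section~11]{KDS} conjectures that convexity can be dropped. The following example shows that it cannot.

\begin{exmp}\label{ex:intro}
A machine is either working ($0$) or broken ($1$), and is initially in each state with probability $1/2$. It breaks at rate $1$, and it is repaired at a rate that is either $0$ or $1$. Thus $\Q=\{Q_0,Q_1\}$, with
\[
Q_b=\begin{pmatrix}-1&1\\ b&-b\end{pmatrix},
\]
and this set has separately specified rows. For the lower probability of the event $X_0=X_s$, backward recursion gives $\frac14(1+e^{-s})^2$. The true value is $\frac12(1+e^{-2s})$, which is strictly larger for all $s>0$; see Example~\ref{ex:finite}.

The recursion assumes that we can repair precisely those machines that were broken at time $0$. An observer who has not seen $X_0$ would then find a repair rate strictly between $0$ and $1$, and $\Q$ forbids this.\exend
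\end{exmp}

Our aim is to determine for which sets $\Q$ the recursion is exact. The contributions are as follows.
\begin{enumerate}
\item For functions of one future time point, the lower expectations over all consistent processes and over the consistent Markov chains coincide for every bounded $\Q$. This answers the question on the imprecise Markov property in~\cite[Section~8.1]{KDS}.
\item For functions of any finite number of time points, we prove the recursion under a condition that we call \emph{saturation}. It is strictly weaker than the hypotheses of~\cite{KDS}.
\item We prove the converse if $\Q$ is closed, or is convex, or has a state on a cycle from which all states can be reached (Theorem~\ref{thm:main}). In particular, for closed sets with separately specified rows, convexity is needed in exactly those rows whose state can be entered from another state.
\end{enumerate}
For sets that have none of the three properties in the last item, we obtain necessary conditions and a sufficient one, but no characterisation. Example~\ref{ex:limit} shows that saturation is not necessary there.

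\subsection{A Guide to This Paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we take from~\cite{KDS}. Sections~\ref{sec:markov}, \ref{sec:suff} and~\ref{sec:nec} present the three contributions in order. Section~\ref{sec:previous} discusses earlier work and Section~\ref{sec:concl} concludes. The proofs are in the appendices, grouped by section.

\section{Preliminaries}\label{sec:prelim}

The state space $\X$ is finite and has at least two elements. Functions on $\X$ are column vectors with the maximum norm. Mass functions and rows of matrices are row vectors with the $\ell^1$ norm, and $\chi_x$ is the point mass at $x$. Operators carry the induced norm. The indicator of $A$ is $\ind{A}$.

\subsection{Sets of Rate Matrices}

Throughout, $\Q$ is a non-empty bounded set of rate matrices, $B:=\sup_{Q\in\Q}\norm{Q}$, and $\M$ is a non-empty set of mass functions on $\X$. We identify a matrix with the tuple of its rows. Let $\Q_x:=\{Q(x,\cdot):Q\in\Q\}$. The set $\Q$ has \emph{separately specified rows} if $\Q=\prod_x\Q_x$. Let $K_x$ be the closed convex hull of $\Q_x$, and put
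\[
\K:=\prod_{x\in\X}K_x,\qquad [\lQ f](x):=\min_{q\in K_x}qf.
\]
Then $\K$ is the smallest closed convex superset of $\Q$ with separately specified rows, and its elements have norm at most $B$. For $Y\subseteq\X$, we write $\Q|_Y$ for the projection of $\Q$ on the rows in $Y$.

We use $\ri$ for the relative interior and $\ext$ for the set of extreme points. A point $v\in K_x$ is \emph{exposed} if it is the only minimiser over $K_x$ of $q\mapsto qg$, for some $g$ with $\norm{g}\leq1$. By Straszewicz's theorem~\cite[Theorem~18.6]{Rock}, the set $E_x$ of exposed points is dense in $\ext K_x$. Hence $\conv E_x$ is dense in $K_x$ and includes $\ri K_x$.

The \emph{transition graph} has an arrow $x\to y$ if $x\neq y$ and $Q(x,y)>0$ for some $Q\in\Q$. Every state counts as reachable from itself. A \emph{source} is a state without incoming arrows, and $\Src$ is the set of sources. We call $\Q$ \emph{rooted} if all states are reachable from some state that lies on a cycle. This includes the strongly connected case, and it implies $\Src=\emptyset$.

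\subsection{Processes and Lower Expectations}

We use the framework of~\cite[Sections~4 and~6]{KDS}. The outcome space $\Omega$ is a set of paths that realises every assignment of states to finitely many time points. A \emph{history} is an event $(X_u=x_u)$, with $u$ a finite set of time points; the empty history is $\Omega$.

A \emph{stochastic process} assigns a number $P(A\mid H)$ to every history $H=(X_u=x_u)$ and every event $A$ in the algebra generated by the $X_t$ with $t\in u$ or $t>u$. It must be \emph{coherent}: every finite sum $\sum_i\lambda_i\ind{H_i}(P(A_i\mid H_i)-\ind{A_i})$ with real $\lambda_i$ is non-negative somewhere on $\bigcup_iH_i$. Such a process extends to a full conditional probability~\cite[Corollary~4.4]{KDS}. The sum and product rules can therefore be used freely, even given histories of probability zero.

For $u<t\leq s$, let $T_{t,x_u}^s(x,y):=P(X_s=y\mid X_u=x_u,X_t=x)$. The set $\PW$ consists of the processes with initial distribution in $\M$ such that, for all $u<t$ and $x_u$, the quotients
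\[
(T_{t,x_u}^{t+\Delta}-I)/\Delta\qquad\text{and, if $t>0$,}\qquad(T_{t-\Delta,x_u}^{t}-I)/\Delta
\]
stay bounded as $\Delta\to0^+$ and have all their accumulation points in $\Q$. The Markov chains in this set form $\PM$. The infima of the expectations over these two sets are denoted by $\EW$ and $\EM$. The \emph{law of iterated lower expectation} states that
\begin{equation}\label{eq:law}
\EW[f\mid X_u]=\EW\bigl[\EW[f\mid X_u,X_v]\bigm|X_u\bigr]
\end{equation}
for all $u<v<w$, with $u$ possibly empty, and all $f=f(X_u,X_v,X_w)$.

\subsection{Lower Transition Operators}

Let $L^\Delta:=\lim_n(I+\Delta\lQ/n)^n$ and $L_t^s:=L^{s-t}$. We need the following facts from~\cite{KDS}, all valid for every non-empty bounded $\Q$.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:step} Every $p\in\M$ and every $\Q$-valued function of time that is constant on each of finitely many intervals are the initial distribution and the rate function of a chain in $\PM$. We call these \emph{step chains}. (Proposition~6.2.)
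\item\label{K:L} The $L^\Delta$ form a semigroup of lower transition operators. They are monotone, commute with the addition of constants, and satisfy $\norm{L^\Delta}\leq1$,
\[
\norm{L^\Delta-I}\leq\Delta B\quad\text{and}\quad\norm{L^\Delta-I-\Delta\lQ}\leq\Delta^2B^2.
\]
The same bounds hold for $e^{\Delta Q}$ and $Q$, for any $Q\in\K$. (Section~7, Lemmas~E.9 and~E.10.)
\item\label{K:lower} Every $P\in\PW$ satisfies $T_{t,x_u}^sg\geq L_t^sg$ for all $g$. (Proposition~8.1.)
\item\label{K:prod} Lower transition operators, which include lower envelopes of sets of transition matrices, satisfy $\norm{\prod_i\lT_i-\prod_i\lT'_i}\leq\sum_i\norm{\lT_i-\lT'_i}$. (Lemma~E.4.)
\end{enumerate}

For $f=f(X_{t_0},\dots,X_{t_n})$ with $t_0<\dots<t_n$, let
\[
\bL_{t_k}f:=L_{t_k}^{t_{k+1}}\cdots L_{t_{n-1}}^{t_n}f.
\]
Here each operator acts on the last remaining argument and is evaluated in the preceding one, so the result is a function of $X_{t_0},\dots,X_{t_k}$. By~\ref{K:L}, it is unaffected by adding later time points on which $f$ does not depend. The \emph{backward recursion} consists of the identities
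\begin{align}
\EW[f\mid X_{t_0},\dots,X_{t_k}]&=\bL_{t_k}f,\label{eq:cond}\\
\EW[f]&=\inf_{p\in\M}p\,\bL_0f\qquad\text{if $t_0=0$.}\label{eq:uncond}
\end{align}
When we say that one of them holds, we mean for all time points and all $f$. By~\ref{K:lower} and iterated expectation, the left-hand sides are never smaller than the right-hand sides.

\section{When Markov Chains Suffice}\label{sec:markov}

We start with one future time point, where no assumption on $\Q$ is needed. Let $\T^\Delta$ be the set of all products $e^{\Delta_1Q_1}\cdots e^{\Delta_nQ_n}$ with $Q_i\in\Q$, $\Delta_i\geq0$ and $\sum_i\Delta_i=\Delta$. Define $[\lT^\Delta f](x):=\inf_{T\in\T^\Delta}[Tf](x)$.

\begin{theorem}\label{thm:single}
For all $u<t\leq s$, all $x_u$ and $x$, and all functions $f$ on $\X$,
\[
\EW[f(X_s)\mid X_u=x_u,X_t=x]=\EM[f(X_s)\mid X_u=x_u,X_t=x]=[\lT^{s-t}f](x).
\]
Moreover, $\EW[f(X_s)]=\EM[f(X_s)]=\inf\{pTf:p\in\M,\ T\in\T^s\}$.
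\end{theorem}

The conditional value does not depend on $x_u$, which is the imprecise Markov property. We can also say exactly when $L$ computes these quantities.

\begin{corollary}\label{cor:single}
The identity $\EW[f(X_s)]=\inf_{p\in\M}pL^sf$ holds for all $\M$, $s$ and $f$ if and only if, for every $f$, there is some $Q$ in the closure of $\Q$ with $Qf=\lQ f$. In that case $\lT^s=L^s$ for all $s\geq0$.
\end{corollary}

For several future time points, non-Markovian processes usually do matter. The next result identifies sets for which they do not, such as the set of corners of an interval matrix.

\begin{theorem}\label{thm:rigid}
If $\Q_x\subseteq\ext K_x$ for all $x$, then $\EW$ and $\EM$ coincide on all functions of finitely many time points, conditionally and unconditionally. Both are equal to the infimum over the step chains.
\end{theorem}

These theorems yield explicit failures of~\eqref{eq:law}.

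\begin{exmp}\label{ex:finite}
Theorem~\ref{thm:rigid} applies to Example~\ref{ex:intro}. For a step chain with $T:=T_0^s$,
\[
P(X_0=X_s)=\tfrac12\tr T=\tfrac12(1+\det T)\geq\tfrac12(1+e^{-2s}),
\]
because $\det e^{\Delta Q_b}=e^{-(1+b)\Delta}$. The constant rate matrix $Q_1$ gives equality.

On the other hand, $\lQ g=Q_0g$ if $g(0)\geq g(1)$ and $\lQ g=Q_1g$ if $g(0)\leq g(1)$, and both orderings are preserved over time. Hence $[L^s\ind{0}](0)=e^{-s}$ and $[L^s\ind{1}](1)=\frac12(1+e^{-2s})$. The average of these numbers is $\frac14(1+e^{-s})^2$. This is the right-hand side of~\eqref{eq:uncond} and, by Corollary~\ref{cor:single}, also that of~\eqref{eq:law} with $u=\emptyset$ and $v=\{0\}$. It falls short of the left-hand side by $\frac14(1-e^{-s})^2$.\exend
\end{exmp}

\begin{exmp}\label{ex:segment}
Let $\Q:=\{\lambda Q_1:\lambda\in[0,1]\}$, with $Q_1$ as in Example~\ref{ex:intro}. This set is compact and convex. Since $\T^s=\{e^{\lambda sQ_1}:\lambda\in[0,1]\}$, we have $\lT^s\ind{0}=c(s)\ind{0}$ with $c(s):=\frac12(1+e^{-2s})$. Take $f=\ind{0}(X_{2s})$, $u=\{0\}$ and $v=\{s\}$. By Theorem~\ref{thm:single}, the two sides of~\eqref{eq:law} at $X_0=0$ are $c(2s)$ and $c(s)^2$. They differ by $\frac14(1-e^{-2s})^2$.\exend
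\end{exmp}

\section{A Sufficient Condition for Backward Recursion}\label{sec:suff}

The law of iterated lower expectation does not mention $L$. Nevertheless, it can only hold if the lower expectations are those that $L$ computes.

\begin{proposition}\label{prop:equiv}
For any $\Q$ and $\M$, the law~\eqref{eq:law} holds if and only if~\eqref{eq:cond} and~\eqref{eq:uncond} both hold.
\end{proposition}

In Example~\ref{ex:intro}, the obstacle was that the rates out of a state get averaged over the histories that lead to it. A process can only be in a source if it has always been there, so no such averaging is needed for sources. This suggests the following condition.

\begin{definition}[Saturation]
The set $\Q$ is \emph{saturated} if there is a set $\mathcal D\subseteq\prod_{x\in\Src}K_x$, whose closure includes $\prod_{x\in\Src}\ext K_x$, such that
\[
\mathcal D\times\prod_{x\notin\Src}\ri K_x\subseteq\Q.
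\]
If there are no sources, this means that $\ri\K\subseteq\Q$.
\end{definition}

\begin{theorem}\label{thm:suff}
If $\Q$ is saturated, then~\eqref{eq:law}, \eqref{eq:cond} and~\eqref{eq:uncond} hold for every $\M$.
\end{theorem}

Every $\Q$ with $\ri\K\subseteq\Q$ is saturated, and this covers all convex sets with separately specified rows. A saturated set need have neither property. It may contain an arbitrary part of the relative boundary of $\K$, and its source rows may range over a finite set.

\section{Necessary Conditions and the Characterisation}\label{sec:nec}

\subsection{What Exactness Forces}

We say that $\Q$ is \emph{exact at} a mass function $p$ if either~\eqref{eq:uncond} holds for $\M=\{p\}$, or $p$ is a point mass and~\eqref{eq:cond} holds for some $\M$. Our first necessary condition concerns the closure of $\Q$.

\begin{proposition}\label{prop:dense}
Suppose that $\Q$ is exact at $p$. Let $Y$ be the set of states that are reachable from the support of $p$, and let $Y_0$ be the set of states in this support that lie on no cycle. Then the closure of $\Q|_Y$ includes
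\[
\prod_{x\in Y_0}\ext K_x\times\prod_{x\in Y\setminus Y_0}K_x.
\]
\end{proposition}

Lower expectations are infima, so one might expect a dense subset of $\K$ to be as good as $\K$. It is not. As the time points of a history move, the conditional rates move continuously, and they can be made to sweep out any prescribed interior point.

\begin{proposition}\label{prop:interior}
Suppose that $z$ lies on a cycle and that $\Q$ is exact at $\chi_z$. Let $Y$ be the set of states that are reachable from $z$. Then $\prod_{x\in Y}\ri K_x\subseteq\Q|_Y$.
\end{proposition}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Let $\Q$ be a non-empty bounded set of rate matrices that is closed, or convex, or rooted. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the law of iterated lower expectation~\eqref{eq:law} holds for every $\M$;
\item the recursions~\eqref{eq:cond} and~\eqref{eq:uncond} hold for every $\M$;
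\item $\Q$ is saturated.
\end{enumerate}
If $\Q$ is closed, these statements are equivalent to
\begin{equation}\label{eq:closed}
\prod_{x\in\Src}\ext K_x\times\prod_{x\notin\Src}K_x\subseteq\Q.
\end{equation}
If $\Q$ is convex or rooted, they are equivalent to $\ri\K\subseteq\Q$. If $\Q$ is rooted, they already follow if~\eqref{eq:cond} holds for a single $\M$.
\end{theorem}

Thus, among closed sets without sources, the hypotheses of~\cite{KDS} are necessary. In the setting of the conjecture, the conditional recursion alone decides the matter.

\begin{corollary}\label{cor:ssr}
Let $\Q$ have separately specified rows, and fix any $\M$.
\begin{enumerate}[label=(\alph*)]
\item If $\Q$ is closed, then~\eqref{eq:cond} holds if and only if $\Q_x$ is convex for all $x\notin\Src$.
\item If every $x\notin\Src$ is reachable from a cycle, then~\eqref{eq:cond} holds if and only if $\ri K_x\subseteq\Q_x$ for all $x\notin\Src$.
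\end{enumerate}
\end{corollary}

For completely arbitrary sets, we can identify the weakest sufficient hypothesis that is invariant under translation.

\begin{corollary}\label{cor:shape}
A non-empty bounded set $\Q$ satisfies $\ri\K\subseteq\Q$ if and only if, for every rate matrix $Q'$, the set $\Q+Q'$ satisfies~\eqref{eq:law} for every $\M$.
\end{corollary}

The assumption in Theorem~\ref{thm:main} cannot simply be omitted.

\begin{exmp}\label{ex:limit}
Let $\X=\{1,2,3\}$. The only transitions are $1\to2$, at rate $a$, and $2\to3$, at rate $b$, and $\Q$ consists of the pairs $(a,b)\in(0,1)^2$ with $a\neq b$. This set includes no segment $\{a\}\times(0,1)$, so it is not saturated. Yet the proof of Theorem~\ref{thm:suff} applies. At each step, that proof first selects finitely many values of $b$ in $(0,1)$. It then needs a value of $a$, close to a prescribed end point of $[0,1]$, that lies outside their convex hull. Such a value always exists, so~\eqref{eq:law}--\eqref{eq:uncond} hold.\exend
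\end{exmp}

\section{Relation to Previous Work}\label{sec:previous}

The semigroup $L$ goes back to \v{S}kulj~\cite{Skulj15}, and its interpretation in terms of sets of processes is due to Krak, De Bock and Siebes~\cite{KDS}. Later work has improved its numerical evaluation~\cite{EDB17,Skulj20}, extended the lower expectations to functions of the entire path~\cite{EDB21}, and characterised hitting times~\cite{Krak22}. Convexity and separately specified rows are standing assumptions in, for instance,~\cite{Skulj20}. Sum-product laws~\cite{DEK} give recursions for special classes of functions, also over sets of Markov chains. Nendel~\cite{Nendel} builds a non-linear expectation from the semigroup, so that only $\K$ plays a part. We have found no earlier necessary condition on $\Q$ for~\eqref{eq:law}, and no earlier answer to the two questions from~\cite{KDS}.

Theorem~6.5 of~\cite{KDS} states the law~\eqref{eq:law} for every bounded convex $\Q$. Example~\ref{ex:segment} shows that this needs a further assumption. The proof of Theorem~6.3 in~\cite{KDS}, on which it rests, uses mixing coefficients that depend on the row. The main results of~\cite{KDS} assume separately specified rows and remain valid. We use neither of these two theorems, and we claim no priority for noticing the gap. Theorem~\ref{thm:main} gives the exact repair: a convex $\Q$ satisfies~\eqref{eq:law} for all $\M$ if and only if its closure has separately specified rows.

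Several of our ideas have relatives elsewhere. Theorem~\ref{thm:single} is an analogue of the sufficiency of Markov policies for continuous-time decision processes, for which we refer to Feinberg, Mandava and Shiryaev~\cite{FMS}. The `if' part of Corollary~\ref{cor:single} is implicit in the proof of~\cite[Proposition~8.2]{KDS}, and our proof of Theorem~\ref{thm:suff} uses the same discretisation idea. For discrete-time robust decision processes, Grand-Cl\'ement, Si and Wang~\cite{GSW} relate dynamic programming to rectangularity through a simultaneous solvability property, which resembles the condition in Corollary~\ref{cor:single}. Convexity is needed here for a different reason, namely that $\Q$ constrains the rates given every \emph{partial} history. Finally, Lemma~\ref{lem:transfer} uses two familiar principles: rapid switching imitates averaged dynamics, and weak approximation of an extreme point is strong approximation~\cite{Visintin}.

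\section{Conclusions \& Future Work}\label{sec:concl}

The imprecise Markov property holds for every bounded set of rate matrices, whereas the law of iterated lower expectation comes close to forcing convexity and separately specified rows. In practice, a finite list of candidate rate matrices should not be identified with its convex hull. Backward recursion still gives a lower bound for the list, but the bound need not be tight.

Two problems remain. The first is to characterise the exact sets that are neither closed, nor convex, nor rooted. The second is to compute $\EW$ for functions of several time points when the recursion fails. Theorem~\ref{thm:rigid} shows that this includes the corresponding problem for sets of Markov chains.

\appendix

\section{Proofs and Lemmas for Section~\ref{sec:markov}}

A \emph{law} is a conditional probability $\nu=P(\cdot\mid H_*)$, with $P\in\PW$ and $H_*$ a history. Let $t_*$ be the last time point of $H_*$, with $t_*:=0$ if $H_*=\Omega$. An event is \emph{determined at $r$} if it depends on finitely many time points in $[t_*,r]$.

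Fix a free ultrafilter $\mathcal F$ on $\mathbb N$. It lets us select accumulation points for all histories at once. For $r>t_*$ and $C$ determined at $r$, define the row vector
\[
J_r(C,x):=\lim_{i\to\mathcal F}\,i\,\bigl(\nu(C,X_r=x,X_{r+1/i}=\cdot)-\nu(C,X_r=x)\chi_x\bigr).
\]

\begin{lemma}\label{lem:flux}
For every law $\nu$, these limits exist and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\nu(X_r\neq X_s)\leq B|r-s|$ for all $r,s\geq t_*$.
\item If $H$ is a history with time points in $[t_*,r)$ that meets $H_*$, then there is a single $Q\in\Q$ such that $J_r(H,x)=\nu(H,X_r=x)Q(x,\cdot)$ for all $x$.
\item $J_r(C,x)$ is additive in $C$ and belongs to $\nu(C,X_r=x)K_x$.
\item If $C$ is determined at $t$, then $\phi_C(r):=\nu(C,X_r=\cdot)$ is Lipschitz on $[t,\infty)$, and $\phi_C'(r)=\sum_xJ_r(C,x)$ at every $r>t$ where the derivative exists.
\end{enumerate}
\end{lemma}
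\begin{proof}
Applying~\ref{K:lower} to $g$ and $-g$, and then~\ref{K:L}, gives $\norm{T_{r,x_u}^s-I}\leq B(s-r)$. This implies (a). It also shows that the sequences defining $J_r$ are bounded, so their limits exist.

For (b), write $H\cap H_*=(X_v=x_v)$ and let $Q:=\lim_{i\to\mathcal F}i(T_{r,x_v}^{r+1/i}-I)$. This is the limit of a subsequence, so $Q\in\Q$. The product rule gives the identity.

Additivity in (c) is clear. The event $C\cap(X_r=x)$ is a finite disjoint union of events $H\cap(X_r=x)$, with $H$ a history before $r$. Those $H$ that miss $H_*$ contribute nothing, so (c) follows from (b) and the convexity of $K_x$. Finally, (d) follows from (a) and from summing the definition of $J_r$ over $x$.
\end{proof}

\begin{lemma}\label{lem:markovise}
Let $t_*\leq t<s$ and let $C_1,\dots,C_l$ be determined at $t$. Suppose that for every $r\in(t,s)$ there is some $Q_r\in\Q$ with $J_r(C_i,x)=\nu(C_i,X_r=x)Q_r(x,\cdot)$ for all $i$ and $x$. Then for every $\epsilon>0$ there is some $T\in\T^{s-t}$ with $\sum_i\norm{\phi_{C_i}(s)-\phi_{C_i}(t)T}\leq\epsilon$.
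\end{lemma}
\begin{proof}
Write $\phi_i:=\phi_{C_i}$. By Lemma~\ref{lem:flux}(d), $\phi_i'(r)=\phi_i(r)Q_r$ for almost all $r$. Fix $\gamma>0$ and a finite $\gamma$-dense subset of $\Q$. For almost all $r$, some element $Q$ of this subset satisfies $\sum_i\norm{\phi_i'(r)-\phi_i(r)Q}\leq l\gamma$. Taking the first such element defines a measurable function of $r$. Outside a set of measure $\gamma$, it agrees with a $\Q$-valued function $\tilde Q_r$ that is constant on each of finitely many intervals. Hence
\[
\int_t^s\sum_i\norm{\phi_i'(r)-\phi_i(r)\tilde Q_r}\,dr\leq l\gamma(s-t+2B).
\]
Let $\tilde T_r^s$ be the transition matrices with rate function $\tilde Q$. Almost everywhere, the derivative of $r\mapsto\phi_i(r)\tilde T_r^s$ is $(\phi_i'(r)-\phi_i(r)\tilde Q_r)\tilde T_r^s$. Integrating gives the claim, with $T:=\tilde T_t^s$ and $\gamma$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
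The case $s=t$ is trivial. Otherwise, take $P\in\PW$ and $H_*:=(X_u=x_u,X_t=x)$. By Lemma~\ref{lem:flux}(b), Lemma~\ref{lem:markovise} applies to the single event $\Omega$. Hence $P(X_s=\cdot\mid H_*)$ is in the closure of $\{\chi_xT:T\in\T^{s-t}\}$, and $\E_P[f(X_s)\mid H_*]\geq[\lT^{s-t}f](x)$. Conversely, by~\ref{K:step}, every $T\in\T^{s-t}$ is the matrix $T_t^s$ of a chain in $\PM\subseteq\PW$. For the unconditional statement, use the same argument with $H_*=\Omega$ and $t=0$.
\end{proof}

For later use, note that every $T=\prod_ie^{\Delta_iQ_i}\in\T^\Delta$ satisfies
\begin{equation}\label{eq:taylor}
\norm{T-I-\textstyle\sum_i\Delta_iQ_i}\leq\Delta^2B^2.
\end{equation}
Indeed, with $Q_r$ the corresponding rate function, the difference equals $\int_0^\Delta(T_0^r-I)Q_r\,dr$, and $\norm{T_0^r-I}\leq rB$.

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Suppose that the identity holds for $\M=\{p\}$, with $p$ uniform. By Theorem~\ref{thm:single}, \eqref{eq:taylor} and~\ref{K:L}, comparing the terms of first order in $s$ gives $\inf_{Q\in\Q}p(Qf-\lQ f)=0$. Since $Qf\geq\lQ f$ and the closure of $\Q$ is compact, some $Q$ in this closure has $Qf=\lQ f$.

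Conversely, let $\delta:=s/n$ and $g_k:=L^{(n-k)\delta}f$. Choose $Q_k\in\Q$ with $\norm{Q_kg_k-\lQ g_k}\leq\delta$. By~\ref{K:L}, $\norm{e^{\delta Q_k}g_k-g_{k-1}}\leq\delta^2(1+2B^2\norm{f})$. Summing over $k$ shows that $e^{\delta Q_1}\cdots e^{\delta Q_n}f\to L^sf$ as $n\to\infty$. Both claims now follow from Theorem~\ref{thm:single} and~\ref{K:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix a law $\nu$ and time points $t_*=s_0<\dots<s_n$. For $r>t_*$, let $Q_r$ be given by Lemma~\ref{lem:flux}(b) with $H=\Omega$. If $C$ is determined at $r$, then
\[
J_r(C,x)+J_r(C^c,x)=\nu(X_r=x)Q_r(x,\cdot).
\]
Since $Q_r(x,\cdot)$ is extreme in $K_x$, Lemma~\ref{lem:flux}(c) forces $J_r(C,x)=\nu(C,X_r=x)Q_r(x,\cdot)$. We can therefore apply Lemma~\ref{lem:markovise} on each $[s_k,s_{k+1}]$, with the histories on $s_0,\dots,s_k$ as the events $C_i$. By induction on $k$ and~\ref{K:step}, the distribution of $(X_{s_0},\dots,X_{s_n})$ under $\nu$ is within $n\epsilon$, in $\ell^1$, of its distribution given $H_*$ under a step chain. Since $\epsilon$ is arbitrary, the three infima agree.
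\end{proof}

\section{Proofs and Lemmas for Section~\ref{sec:suff}}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
If~\eqref{eq:cond} and~\eqref{eq:uncond} hold, then both sides of~\eqref{eq:law} equal the same composition of operators. For $u=\emptyset$, first add the time point $0$ if necessary.

Conversely, assume~\eqref{eq:law}. By Theorem~\ref{thm:single}, $\lT^{\Delta+\Delta'}=\lT^\Delta\lT^{\Delta'}$. By~\eqref{eq:taylor}, $\norm{\lT^\Delta-I-\Delta\lQ}\leq\Delta^2B^2$. Hence~\ref{K:L} and~\ref{K:prod} give
\[
\norm{\lT^\Delta-L^\Delta}\leq n\norm{\lT^{\Delta/n}-L^{\Delta/n}}\leq2\Delta^2B^2/n
\]
for every $n$, so $\lT^\Delta=L^\Delta$. Eliminating the time points one by one, using~\eqref{eq:law} and Theorem~\ref{thm:single}, now yields~\eqref{eq:cond}. One more application, with $u=\emptyset$ and $v=\{0\}$, yields~\eqref{eq:uncond}.
\end{proof}

The next lemma constructs history-dependent processes, including their probabilities given null events.

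\begin{lemma}\label{lem:feedback}
Let $p\in\M$, $0=r_0<\dots<r_N$ and $r_{N+1}:=\infty$. For $0\leq k\leq N$ and $h\in\X^{k+1}$, let $Q_h\in\K$, and suppose that
\[
\mathcal C_k:=\prod_{x\in\X}\conv\{Q_h(x,\cdot):h\in\X^{k+1}\}\subseteq\Q.
\]
Then there is some $P\in\PW$ with initial distribution $p$ such that, for all $k<N$ and $h=(x_0,\dots,x_k)$,
\[
P(X_{r_{k+1}}=\cdot\mid X_{r_0}=x_0,\dots,X_{r_k}=x_k)=\chi_{x_k}e^{(r_{k+1}-r_k)Q_h}.
\]
\end{lemma}
\begin{proof}
Let $W$ be the rate matrix whose off-diagonal entries are all $1$, and let $p_i\to p$ be strictly positive mass functions. Consider the jump process that starts from $p_i$ and, given its past, evolves on $[r_k,r_{k+1})$ as a Markov chain with rate matrix $Q_h+W/i$, where $h=(X_{r_0},\dots,X_{r_k})$. Its finite-dimensional distributions give positive probability to every history, so Bayes's rule defines conditional probabilities $P_i$. These are coherent, because the sum in the definition of coherence has expectation zero and vanishes outside $\bigcup_jH_j$, which has positive probability.

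Let $P:=\lim_{i\to\mathcal F}P_i$, pointwise. Each coherence inequality is a closed condition on finitely many values, so $P$ is a stochastic process. It has the required initial and transition probabilities.

Suppose that $r_k\leq r<r+\Delta\leq r_{k+1}$ and $u<r$. Under $P_i$, the $x$-row of $T_{r,x_u}^{r+\Delta}$ is a convex combination of the $x$-rows of the matrices $e^{\Delta(Q_h+W/i)}$, $h\in\X^{k+1}$. Under $P$, it is therefore a convex combination of the $x$-rows of the $e^{\Delta Q_h}$. By~\ref{K:L}, $(T_{r,x_u}^{r+\Delta}-I)/\Delta$ is within $\Delta B^2$ of the compact set $\mathcal C_k\subseteq\Q$. For fixed $t$ and small $\Delta$, each of $[t,t+\Delta]$ and $[t-\Delta,t]$ lies in a single grid interval. Hence $P\in\PW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
By Proposition~\ref{prop:equiv}, it suffices to prove the inequalities `$\leq$' in~\eqref{eq:cond} and~\eqref{eq:uncond}. Fix $f$, $p\in\M$ and $\delta>0$. Choose a grid $0=r_0<\dots<r_N=t_n$ of mesh at most $\delta$ that contains the time points of $f$. For~\eqref{eq:cond}, let $r_j$ be the last conditioning time, and substitute the given states into $f$. For~\eqref{eq:uncond}, let $j:=0$. In both cases, we can regard $f$ as a function of $X_{r_j},\dots,X_{r_N}$. Put $F_k:=\bL_{r_k}f$ for $j\leq k\leq N$.

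For $j\leq k<N$ and $h=(x_j,\dots,x_k)$, let $g_h:=F_{k+1}(h,\cdot)$, and choose $q_h\in\ext K_{x_k}$ with $q_hg_h=[\lQ g_h](x_k)$. Define $Q_h$ as follows.
\begin{itemize}
\item For $x\notin\Src$, the $x$-row is a point of $\ri K_x$. If $x=x_k$, it is chosen within $\delta$ of $q_h$.
\item The source rows form an element $d_k\in\mathcal D$ that does not depend on $h$. For every $x\in\Src$, its $x$-row is within $\delta$ of $q_{(x,\dots,x)}$, where the constant sequence has the same length as $h$.
\end{itemize}
These matrices ignore the states before $r_j$. For $k<j$ and $k=N$, use one fixed element of $\Q$. Then $\mathcal C_k\subseteq\Q$ for all $k$, by saturation and the convexity of $\ri K_x$. Let $P$ be given by Lemma~\ref{lem:feedback}.

Condition on any states at $r_0,\dots,r_j$. No matrix in $\K$ allows a transition into a source. Hence every $h$ of positive conditional probability that ends in a source is constant. So every $h$ of positive conditional probability satisfies $\norm{Q_h(x_k,\cdot)-q_h}\leq\delta$. With $\Delta:=r_{k+1}-r_k$, \ref{K:L} then gives
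\[
[e^{\Delta Q_h}g_h](x_k)\leq[L^\Delta g_h](x_k)+\Delta\delta(1+2B^2)\norm{f}=F_k(h)+\Delta\delta(1+2B^2)\norm{f}.
\]
Summing over $k$, we find that
\[
\E_P[f\mid X_{r_0},\dots,X_{r_j}]\leq F_j(X_{r_j})+t_n\delta(1+2B^2)\norm{f}.
\]
Average over the grid states on which we do not condition, and let $\delta\to0$. For~\eqref{eq:uncond}, also take the infimum over $p$.
\end{proof}

\section{Proofs and Lemmas for Section~\ref{sec:nec}}

For every arrow $x\to y$, some point of $E_x$ has a positive $y$-coordinate. We can therefore fix matrices $Q_1,\dots,Q_m\in\prod_xE_x$ whose average $Q^\circ$ is positive on every arrow. For $\Delta>0$, we then have $e^{\Delta Q^\circ}(x,y)>0$ whenever $y$ is reachable from $x$. Given $p$, let $\mu$ be the homogeneous Markov chain with initial distribution $p$ and rate matrix $Q^\circ$. It also satisfies the bound in Lemma~\ref{lem:flux}(a).

The following lemma is the core of the converse. It turns conditional averages of exposed rows, taken under $\mu$, into elements of $\Q$.

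\begin{lemma}\label{lem:transfer}
Suppose that $\Q$ is exact at $p$. Let $t\in\mathbb N$, and let $V$ be a function of the states at finitely many rational time points in $[0,t]$, including $t$, such that $V\in E_x$ whenever $X_t=x$. For $\theta$ in a compact metric space, let
\[
H_\theta=(X_{u_1(\theta)}=y_1,\dots,X_{u_l(\theta)}=y_l),
\]
where $l\geq0$, the states $y_i$ are fixed, and $0<u_1<\dots<u_l<t$ are continuous. Let $Y\subseteq\X$ be such that $\mu(H_\theta,X_t=x)>0$ for all $\theta$ and all $x\in Y$.

Then for every $\epsilon>0$ there are matrices $Q_\theta\in\Q$ such that, for all $x\in Y$, the row $Q_\theta(x,\cdot)$ is continuous in $\theta$ and
\[
\norm{Q_\theta(x,\cdot)-\E_\mu[V\mid H_\theta,X_t=x]}\leq\epsilon\quad\text{for all }\theta.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a function that prescribes the rates.}
Consider the finitely many pairs $(x,v)$ in which $v$ is the $x$-row of some $Q_j$, or a value of $V$ on $(X_t=x)$. For each pair, fix a function $g$ with $\norm{g}\leq1$ that exposes $v$ in $K_x$. Given $\eta>0$, compactness yields a constant $\Lambda=\Lambda(\eta)\geq0$ such that, for all these pairs,
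\begin{equation}\label{eq:exposed}
\norm{q-v}\leq\eta+\Lambda\,(q-v)g\qquad\text{for all }q\in K_x.
\end{equation}

Let $\delta:=1/(m\,N!)$, with $N$ so large that the time points of $V$ are multiples of $\delta$, and let $n:=t/\delta$. A \emph{grid history of level} $k\leq n$ is an event $h=(X_0=x_0,X_\delta=x_1,\dots,X_{k\delta}=x_k)$, and we write $x_h:=x_k$. If $k<n$, let $v_h$ be the $x_h$-row of $Q_j$, where $j\equiv k+1\pmod m$. If $k=n$, let $v_h$ be the value of $V$ on $h$. Let $g_h$ be the function that exposes $v_h$, and define
\[
f:=\sum_{k=0}^n\ \sum_{h\text{ of level }k}\ind{h}\,\bigl(g_h(X_{(k+1)\delta})-[L^\delta g_h](x_h)\bigr).
\]
Each step of the backward recursion removes the terms of the highest level, so $\bL_0f=0$. By exactness, there is a law $\nu$, with $t_*=0$ and initial distribution $p$, such that $\E_\nu[f]\leq\delta^2$. Let $\rho_h$ be the expectation of the term that belongs to $h$. By~\ref{K:lower},
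\begin{equation}\label{eq:regret}
\rho_h\geq0\quad\text{for all }h,\qquad\sum_h\rho_h\leq\delta^2.
\end{equation}

\emph{Step 2: the distribution up to time $t$.}
For $h$ of level $k<n$ with $\nu(h)>0$, let
\[
q_h:=\bigl(\nu(X_{(k+1)\delta}=\cdot\mid h)-\chi_{x_h}\bigr)/\delta.
\]
By~\ref{K:L} and~\ref{K:lower}, $q_hg\geq[\lQ g](x_h)-\delta B^2\norm{g}$ for all $g$. By separation, $q_h$ is therefore within $\delta B^2$ of $K_{x_h}$. Since $[\lQ g_h](x_h)=v_hg_h$, \ref{K:L} also gives $(q_h-v_h)g_h\leq\delta B^2+\rho_h/(\delta\nu(h))$. Applying~\eqref{eq:exposed} to a point of $K_{x_h}$ nearest to $q_h$, we obtain
\[
\norm{q_h-v_h}\leq\eta+(2\Lambda+1)\delta B^2+\frac{\Lambda\rho_h}{\delta\nu(h)}.
\]
Let $\mu_\delta$ be the Markov chain that starts from $p$ and uses $Q_1,\dots,Q_m$ cyclically, on consecutive intervals of length $\delta$. Given $h$, the distributions of $X_{(k+1)\delta}$ under $\nu$ and $\mu_\delta$ differ by at most $\delta\norm{q_h-v_h}+\delta^2B^2$. Weight these errors by $\nu(h)$, sum them, and use~\eqref{eq:regret}. It follows that the $\ell^1$ distance between the distributions of $(X_0,X_\delta,\dots,X_t)$ under $\nu$ and $\mu_\delta$ is at most
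\begin{equation}\label{eq:tv}
t\bigl(\eta+(2\Lambda+2)\delta B^2\bigr)+\Lambda\delta^2.
\end{equation}

\emph{Step 3: the rates just after time $t$.}
In this step, $h$ ranges over the grid histories of level $n$. Let $\psi(r):=\sum_h\phi_h(r)g_h$ on $[t,t+\delta]$. By~\eqref{eq:regret} and~\ref{K:L},
\[
\psi(t+\delta)-\psi(t)\leq\delta\sum_h\nu(h)v_hg_h+\delta^2(B^2+1).
\]
The functions $\phi_h$ are Lipschitz. Hence there is some $\tau\in(t,t+\delta)$ at which they are all differentiable and
\[
\sum_h\sum_xJ_\tau(h,x)g_h=\psi'(\tau)\leq\sum_h\nu(h)v_hg_h+\delta(B^2+1).
\]
For $C$ determined at $t$, let
\[
\beta(C,h):=\bigl(J_\tau(C\cap h,x_h)-\nu(C\cap h,X_\tau=x_h)v_h\bigr)g_h.
\]
By Lemma~\ref{lem:flux}(c), this is non-negative and additive in $C$. In the bound on $\psi'(\tau)$, discard the terms with $x\neq x_h$, and replace $\nu(h)$ by $\nu(h,X_\tau=x_h)$. Each of these two changes costs at most $B\,\nu(X_\tau\neq X_t)\leq B^2\delta$. Therefore
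\[
\sum_h\beta(C,h)\leq\sum_h\beta(\Omega,h)\leq\delta(3B^2+1).
\]
By~\eqref{eq:exposed} and Lemma~\ref{lem:flux}(c),
\[
\norm{J_\tau(C\cap h,x_h)-\nu(C\cap h,X_\tau=x_h)v_h}\leq\eta\,\nu(h)+\Lambda\beta(C,h).
\]
Sum this over the $h$ with $x_h=x$. The event $X_\tau\neq X_t$ again contributes at most $B^2\delta$, so for all $x$ and all $C$ determined at $t$,
\begin{equation}\label{eq:fluxapprox}
\norm{J_\tau(C,x)-\E_\nu[V\,\ind{C}\,\ind{X_t=x}]}\leq\eta+\Lambda\delta(3B^2+1)+B^2\delta.
\end{equation}

\emph{Step 4: passing to the limit.}
Let $\eta\to0$ along a sequence, and choose $N=N(\eta)$ such that $(\Lambda+1)\delta\to0$. Then the bounds in~\eqref{eq:tv} and~\eqref{eq:fluxapprox} tend to zero. Every rational $r\geq0$ is eventually a multiple of $m\delta$, and the Lie product formula gives
\[
(e^{\delta Q_1}\cdots e^{\delta Q_m})^{r/(m\delta)}\to e^{rQ^\circ}.
\]
Hence $\nu(A)\to\mu(A)$ for every event $A$ that depends on finitely many rational time points in $[0,t]$. By Lemma~\ref{lem:flux}(a), this extends to arbitrary time points in $[0,t]$. The same lemma bounds the probability of the symmetric difference:
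\begin{equation}\label{eq:equi}
\nu(H_\theta\mathbin{\triangle}H_{\theta'})\leq B\sum_i|u_i(\theta)-u_i(\theta')|.
\end{equation}
By equicontinuity and compactness, $\nu(H_\theta\cap A)\to\mu(H_\theta\cap A)$ uniformly in $\theta$. Together with~\eqref{eq:fluxapprox}, this shows that, uniformly in $\theta$,
\[
\nu(H_\theta,X_\tau=x)\to\mu(H_\theta,X_t=x)
\quad\text{and}\quad
J_\tau(H_\theta,x)\to\E_\mu[V\,\ind{H_\theta}\,\ind{X_t=x}].
\]
For $x\in Y$, the first limit is positive and continuous in $\theta$, hence bounded away from zero. So for small $\eta$, the ratio $J_\tau(H_\theta,x)/\nu(H_\theta,X_\tau=x)$ is defined and lies within $\epsilon$ of $\E_\mu[V\mid H_\theta,X_t=x]$, for all $\theta$ and all $x\in Y$. It is continuous in $\theta$, by~\eqref{eq:equi} and Lemma~\ref{lem:flux}(c). By Lemma~\ref{lem:flux}(b), for each $\theta$ these ratios are rows of a single matrix $Q_\theta\in\Q$.
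\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Straszewicz's theorem, it suffices to approximate a tuple $(q_x)_{x\in Y}$ with $q_x\in E_x$ for $x\in Y_0$, and $q_x=\sum_{j=1}^dw_{x,j}v_{x,j}$ for $x\in Y\setminus Y_0$. Here the $v_{x,j}$ belong to $E_x$ and the $w_{x,j}$ are convex weights. Note that $\mu(X_t=x)>0$ for all $x\in Y$ and $t>0$.

Fix $\gamma>0$. We claim that there are $t,N\in\mathbb N$ such that, for all $x\in Y\setminus Y_0$, every history $h$ on $\{0,1/N,\dots,t\}$ satisfies $\mu(h\mid X_t=x)\leq\gamma$. A non-constant history has probability at most $B/N$. The constant history at $x$ has probability zero if $p(x)=0$. If $p(x)>0$, then $x$ lies on a cycle, so $e^{Q^\circ}(x,x)>e^{Q^\circ(x,x)}$. As $N\to\infty$, the probability of the constant history tends to $p(x)e^{tQ^\circ(x,x)}$, whereas
\[
\mu(X_t=x)\geq p(x)\bigl(e^{Q^\circ}(x,x)\bigr)^t.
\]
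The claim follows by choosing first $t$ and then $N$ large enough.

For $x\in Y\setminus Y_0$, list the histories that end in $x$, and cut the list into $d$ consecutive groups at the cumulative weights $w_{x,1}+\dots+w_{x,j}$. Given $X_t=x$, the $j$-th group then has a probability within $\gamma$ of $w_{x,j}$. Let $V:=v_{x,j}$ on this group. Let $V:=q_x$ if $X_t=x\in Y_0$, and let $V$ be any fixed point of $E_x$ if $X_t=x\notin Y$. Then $\norm{\E_\mu[V\mid X_t=x]-q_x}\leq dB\gamma$ for all $x\in Y$. Lemma~\ref{lem:transfer}, with $l=0$, gives an element of $\Q$ whose rows in $Y$ are within $dB\gamma+\epsilon$ of the $q_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Let $p:=\chi_z$, and fix $q_x^*\in\ri K_x$ for all $x\in Y$. We construct a matrix in $\Q$ with exactly these rows.

\emph{Coordinates near $q_x^*$.}
Since $\ri K_x\subseteq\conv E_x$, there are $v_{x,0},\dots,v_{x,d}\in E_x$ that affinely span $\aff K_x$ and of which $q_x^*$ is a convex combination with strictly positive weights. By allowing repetitions, we can use the same $d\geq1$ for all $x$. For $\pi\in[0,1]^d$, let
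\[
G_x(\pi):=\sum_{j=1}^d\pi_j\prod_{i<j}(1-\pi_i)\,v_{x,j}+\prod_{i=1}^d(1-\pi_i)\,v_{x,0}.
\]
The coefficients in this expression define a homeomorphism from $(0,1)^d$ onto the set of strictly positive convex weights. The map from weights that sum to one to $\aff K_x$ is affine and onto, so it has an affine right inverse that sends $q_x^*$ to its strictly positive weights. Hence there are $\epsilon>0$ and continuous maps
\[
\sigma_x\colon\{q\in\aff K_x:\norm{q-q_x^*}\leq\epsilon\}\to(0,1)^d\quad\text{with}\quad G_x(\sigma_x(q))=q.
\]

\emph{A cube of histories.}
Number the pairs $(x,j)\in Y\times\{1,\dots,d\}$ as $i=1,\dots,D$, and let $t:=3D+2$. Choose $z'\neq z$ on a cycle through $z$, and let $\xi_i:=\ind{X_{3i}=z'}$. If $X_t=x\in Y$, let $V:=v_{x,j}$, where $j$ is the first index with $\xi_{(x,j)}=1$, or $j=0$ if there is none. If $X_t=x\notin Y$, let $V$ be any fixed point of $E_x$. For $\theta\in[0,1]^D$, define
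\[
H_\theta:=\bigcap_{i=1}^D(X_{3i-1+\theta_i}=z',\ X_{3i+\theta_i}=z).
\]
Its time points are strictly increasing and lie in $(0,t)$, and $\mu(H_\theta,X_t=x)>0$ for all $x\in Y$. By the Markov property of $\mu$, the $\xi_i$ are independent given $H_\theta$ and $X_t=x$. The variable $\xi_i$ then equals one with probability $\alpha(\theta_i)$, where
\[
\alpha(a):=\frac{e^{(1-a)Q^\circ}(z',z')\;e^{aQ^\circ}(z',z)}{e^{Q^\circ}(z',z)}.
\]
This function is continuous, with $\alpha(0)=0$ and $\alpha(1)=1$. It follows that
\[
\Psi_x(\theta):=\E_\mu[V\mid H_\theta,X_t=x]=G_x\bigl(\alpha(\theta_{(x,1)}),\dots,\alpha(\theta_{(x,d)})\bigr).
\]

\emph{Hitting the target.}
Let $Q_\theta\in\Q$ be given by Lemma~\ref{lem:transfer}, and put $\zeta_x(\theta):=Q_\theta(x,\cdot)-\Psi_x(\theta)$. This is continuous in $\theta$, has norm at most $\epsilon$, and is a difference of two points of $K_x$. We can therefore define a continuous map $\Phi\colon[0,1]^D\to\mathbb R^D$ by
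\[
\Phi_{(x,j)}(\theta):=\alpha(\theta_{(x,j)})-\bigl[\sigma_x(q_x^*-\zeta_x(\theta))\bigr]_j.
\]
Each $\Phi_i$ is negative on the face $\theta_i=0$ and positive on the face $\theta_i=1$. By the Poincar\'e--Miranda theorem~\cite{Kulpa}, a continuous map with this property has a zero $\theta$. At this zero, $\Psi_x(\theta)=q_x^*-\zeta_x(\theta)$, which means that $Q_\theta(x,\cdot)=q_x^*$ for all $x\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:equiv} shows that (i) and (ii) are equivalent, and Theorem~\ref{thm:suff} shows that (iii) implies both. Each of~\eqref{eq:closed} and $\ri\K\subseteq\Q$ implies (iii). It remains to derive the appropriate inclusion from (ii).

If $\Q$ is rooted and~\eqref{eq:cond} holds for some $\M$, then Proposition~\ref{prop:interior} applies with $Y=\X$, and gives $\ri\K\subseteq\Q$.

In the other two cases, choose one state from every communicating class that has no arrow entering it from outside, and let $p$ be uniform on these states. In Proposition~\ref{prop:dense}, we then have $Y=\X$ and $Y_0=\Src$. So the closure of $\Q$ includes the left-hand side of~\eqref{eq:closed}, which settles the closed case. If $\Q$ is convex, its closure includes the convex hull of that left-hand side, which is $\K$. A convex set includes the relative interior of its closure~\cite[Theorem~6.3]{Rock}, so $\ri\K\subseteq\Q$.
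\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ssr}]
The closure of $\Q_x$ includes $\ext K_x$. Hence, in both parts, the stated condition makes $\Q$ saturated with $\mathcal D=\prod_{x\in\Src}\Q_x$, and Theorem~\ref{thm:suff} applies.

Conversely, assume~\eqref{eq:cond}, so that $\Q$ is exact at every point mass, and let $x\notin\Src$. For (a), choose $z\to x$ and apply Proposition~\ref{prop:dense} with $p=\chi_z$. Since $x\in Y\setminus Y_0$, the compact set $\Q_x$ is dense in $K_x$, and hence equal to it. For (b), apply Proposition~\ref{prop:interior} to a state $z$ on a cycle from which $x$ is reachable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
The inclusion $\ri\K\subseteq\Q$ is invariant under translation, so the `only if' part follows from Theorem~\ref{thm:suff}. For the `if' part, take $Q'$ with positive off-diagonal entries. Then $\Q+Q'$ is rooted, and Theorem~\ref{thm:main} applies.
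\end{proof}

\end{document}
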